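\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ou}{\mathrm{o}}

\title[Potentials without a rate of decay]{The initial-to-final-state inverse problem without a rate of decay and a counterexample for bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
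The initial-to-final-state inverse problem asks whether a potential $V(t,x)$ is determined by the Schr\"odinger evolution between two fixed times. Caro and Ruiz proved uniqueness in dimension $n\geq2$ for potentials in the scale-invariant spaces $L^a_tL^b_x$ that decay super-exponentially. We prove uniqueness in these spaces, in every dimension $n\geq1$, with no decay hypothesis when $b<\infty$. When $b=\infty$ it suffices that the potentials tend to zero, at any rate, along one axis. The main step is to split a test function into physical solutions that obey exponential bounds and are almost orthogonal.

The condition for $b=\infty$ cannot be dropped. We construct two bounded, smooth, complex potentials with the same initial-to-final-state map whose difference is not a function of time alone.
\end{abstract}

\maketitle

\section{Introduction}
Let $T>0$ and $n\geq1$, and write $\Sigma=(0,T)\times\R^n$. A quantum particle that is prepared in a state $f\in L^2(\R^n)$, and then exposed to a potential $V=V(t,x)$, evolves according to
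\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \text{in } \Sigma,\\
& u(0,\cdot)=f && \text{in } \R^n.
\end{aligned}
\right.
\end{equation}
For the potentials of this paper, which may take complex values, this problem has a unique solution in a Strichartz space contained in $C([0,T];L^2(\R^n))$. We call it a \emph{physical solution} and write $\U_tf=u(t,\cdot)$. The operator $\U_T$ is the \emph{initial-to-final-state map}.

Caro and Ruiz \cite{CR24} asked whether $\U_T$ determines $V$, as a model for data-driven prediction in quantum mechanics. They showed that it does if $n\geq2$ and $V$ is bounded and decays faster than every exponential. In \cite{CR25} they admitted potentials in $L^aL^b=L^a((0,T);L^b(\R^n))$ with
\begin{equation}\label{cond:ab}
(a,b)\in[1,\infty]^2,\qquad 2-\frac2a=\frac nb,\qquad (n,a,b)\neq(2,\infty,1),
\end{equation}
again for $n\geq2$ and under two conditions at infinity. The first is that $e^{\rho|x|}V\in L^aL^b$ for all $\rho>0$. The second is that, outside a ball, the suprema of $|V|$ over parallel hyperplanes are integrable, uniformly in the direction. They considered it unlikely that exponential decay could be dispensed with. Super-exponential decay is also assumed in the stability estimates of Ca\~nizares and Zacharopoulos \cite{CZ} for time-dependent potentials. For time-independent potentials, Ca\~nizares, Caro, Parissis and Zacharopoulos proved uniqueness under super-linear decay \cite{CCPZ25}, and later in $L^1\cap L^b$, with $b>1$ if $n=2$ and $b\geq n/2$ if $n\geq3$ \cite{CCPZ26}.

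Our first result removes both conditions at infinity, as well as the restriction on the dimension.

\begin{main-theorem}\label{th:uniqueness}\sl
Let $n\geq1$, let $(a,b)$ satisfy \eqref{cond:ab}, and let $V_1,V_2\in L^aL^b$. If $a=\infty$, suppose that $V_1,V_2\in C([0,T];L^{n/2}(\R^n))$. If $b=\infty$, suppose that there is $\omega\in\mathbb S^{n-1}$ such that
\begin{equation}\label{cond:vanish}
\lim_{R\to\infty}\|\one_{\{|\omega\cdot x|>R\}}V_j\|_{L^1L^\infty}=0,\qquad j\in\{1,2\}.
\end{equation}
Then the initial-to-final-state maps of $-\Delta+V_1$ and $-\Delta+V_2$ satisfy
\[ \U_T^1=\U_T^2\ \Rightarrow\ V_1=V_2. \]
\end{main-theorem}

The continuity for $a=\infty$ is also assumed in \cite{CR25}, and it enters already in the direct problem \cite{IK05}. The proof covers a larger class, which contains sums of the potentials above; see Definition \ref{def:Y0}. For time-independent potentials, Theorem \ref{th:uniqueness} gives uniqueness in $L^b(\R^n)$ whenever $\max(1,n/2)\leq b<\infty$ and $(n,b)\neq(2,1)$. So the hypothesis $V\in L^1$ of \cite{CCPZ26} is not needed.

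It remains to ask whether \eqref{cond:vanish} can be omitted. Adding to $V$ a function $c(t)$ with $\int_0^Tc\in2\pi\Z$ does not change $\U_T$, so the natural statement would be uniqueness in $L^1L^\infty$ up to such functions. That statement is false.

\begin{main-theorem}\label{th:counter}\sl
Let $n=1$ and $N\in\N$. There are bounded smooth functions $V_1,V_2:\Sigma\to\C$ such that
\[ \U_T^1=\U_T^2,\qquad V_1\neq V_2,\qquad |V_1(t,x)-V_2(t,x)|\lesssim(1+|x|)^{-N}. \]
Consequently, for every $n\geq1$ there are bounded smooth potentials with the same initial-to-final-state map whose difference is not a function of $t$ alone.
\end{main-theorem}

Together, the two theorems decide for which pairs in \eqref{cond:ab} uniqueness holds without a condition at infinity: exactly those with $b<\infty$. The potentials in Theorem \ref{th:counter} are complex. We do not know whether there is such a pair of real potentials.

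The problem is close to inverse scattering, since $\U_T$ determines the scattering operator of the extension of $V$ by zero. The high-velocity method of Enss and Weder \cite{EW} extracts the X-ray transform of the potential from the scattering operator. Weder \cite{We} adapted it to time-dependent potentials, and Jia \cite{Jia} has recently treated smooth compactly supported potentials on curved spaces. This approach requires $n\geq2$ and control of the potential along lines, neither of which is available in Theorem \ref{th:uniqueness}. For $n=1$ and decaying potentials, inverse scattering for \eqref{pb:IVP} underlies the KP-I equation, and Zhou \cite{Zh} developed it by triangular factorization of operators. Our argument is related to that point of view, although no factorization is constructed.

\subsection{Outline of the proof of Theorem \ref{th:uniqueness}}
Instead of computing the Fourier transform of $V_1-V_2$, we study
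\[ W(t)=\U_t^1(\U_t^2)^{-1}. \]
If $\U_T^1=\U_T^2$, then $W(0)=W(T)=\Id$. We show that this prevents $W(t_0)$ from moving mass across any hyperplane $\{x_n=c\}$.

Given a test function $f$ and a large $\lambda$, we write $f=\sum_{j\in\Z}u_j(t_0)$. Here $u_j$ is a physical solution for $V_2$, and the norm of $e^{\lambda x_n}u_j(t)$ is at most a multiple of $e^{j(t-t_0)}$. A second test function $h$ is split into solutions $v_l$ for $\overline{V_1}$ with the reciprocal weights. The number $\langle W(t_0)u_j(t_0),v_l(t_0)\rangle$ equals $\langle u_j(t),v_l(t)\rangle$ both for $t=0$ and for $t=T$. Choosing the better of these times gives exponential decay in $|j-l|$. After summation, $\langle W(t_0)f,h\rangle$ is exponentially small in $\lambda$ if $f$ lies below a hyperplane and $h$ above it.

It follows that $W(t_0)$ commutes with $e^{i\theta x_n}$. Fast particles do not feel the potentials, so letting $\theta\to\infty$ gives $W(t_0)=\Id$.

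In \cite{CR24,CR25} the strong decay is needed to extend an integral identity to exponentially growing solutions. Here all solutions are physical. To achieve this we use one Green operator that is bounded both with and without the exponential weight. It propagates some frequencies forward in time and the others backward, as in the weighted estimates of Kenig, Ponce and Vega \cite{KPV03}, Ionescu and Kenig \cite{IK04}, and Caro and Ruiz \cite{CR25}. We make the transition between the two regimes with an entire function. For an approximation of growing solutions by physical ones under super-exponential decay, see \cite{CZ}.

\subsection{Bounded potentials and the Darboux transformation}
For potentials that are small at infinity in a suitable sense, a solution cannot vanish on a half-space at two different times unless it is trivial; see \cite{KPV03,IK04} for precise statements. Theorem \ref{th:counter} rests on the failure of this principle for a bounded potential. We construct one that has a solution vanishing for $x>0$ at the initial and final times, and a solution of the transposed equation vanishing for $x<0$ at those times. The binary Darboux transformation \cite{MS} built from these two solutions is the identity at both times, but it changes the potential in between.

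\subsection{Contents}
In Section \ref{sec:solutions} we construct the solutions $u_j$, taking for granted the inequalities of Section \ref{sec:green}. Section \ref{sec:identical} establishes the locality of $W(t)$, and Section \ref{sec:proof} completes the proof of Theorem \ref{th:uniqueness}. Section \ref{sec:counter}, which is independent of the others, contains the counterexample. An extension lemma used there is proved in the appendix.

\section{Physical solutions with exponential bounds}\label{sec:solutions}

This section relies on Theorem \ref{th:green} and Lemmas \ref{lem:sandwich} and \ref{lem:direct}, whose proofs do not depend on it.

\subsection{Preliminaries}
Fix $(a,b)$ as in \eqref{cond:ab}, and rotate the coordinates so that $\omega=e_n$. We write $P=i\partial_t+\Delta$ and $D_n=-i\partial_{x_n}$. We denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\R^n)$, and by $\one_R$ the indicator function of $\{|x_n|\leq R\}$. Define $q,r\in[1,2]$ by
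\[ \frac2q-1=\frac1a,\qquad\frac2r-1=\frac1b. \]
The conjugate exponents satisfy $2/q'+n/r'=n/2$ and $(n,q',r')\neq(2,2,\infty)$. Following \cite{CR25}, we use the spaces
\[ X=L^1L^2+L^qL^r,\qquad X^\star=C([0,T];L^2)\cap L^{q'}L^{r'},\qquad Y=L^1L^\infty+L^aL^b \]
with their usual sum and intersection norms. H\"older's inequality gives
\[ \|Vu\|_X\leq\|V\|_Y\|u\|_{X^\star}. \]
A function will also stand for the operator of multiplication by it.

\begin{definition}\label{def:Y0}
Let $Y_0$ be the closure in $Y$ of the set of bounded functions $V$ such that $V=\one_RV$ for some $R$.
\end{definition}

The potentials in Theorem \ref{th:uniqueness} belong to $Y_0$. If $a,b<\infty$, the truncations $\one_R\one_{\{|V|\leq R\}}V$ converge to $V$ by dominated convergence. If $a=\infty$, they converge uniformly in $t$, because $\{V(t):t\in[0,T]\}$ is compact in $L^{n/2}$. If $b=\infty$, use the truncations $\one_R\one_{\{t:\|V(t)\|_\infty\leq R\}}V$ and \eqref{cond:vanish}. The class $Y_0$ is invariant under complex conjugation and under the reflections $t\mapsto T-t$ and $x_n\mapsto-x_n$.

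For $V\in Y_0$, a physical solution is a function $u\in X^\star$ with $(P-V)u=0$ in the sense of distributions.

\subsection{Solvability with and without weights}

\begin{proposition}\label{prop:solve}\sl
Let $V\in Y_0$. There are $\lambda_0\geq1$ and $C>0$, and for each $\lambda\geq\lambda_0$ there are $\mu_\lambda,C_\lambda>0$, with the following property. If $\mu\in\R$, and both $g$ and $e^{\lambda x_n}g$ belong to $X$, then $(P-V)\rho=g$ has a solution $\rho\in X^\star$ such that
\begin{align}
\label{in:weighted}
\|e^{\lambda x_n-\mu t}\rho\|_{X^\star}&\leq C\|e^{\lambda x_n-\mu t}g\|_X,\\
\label{in:unweighted}
\|\rho\|_{X^\star}&\leq C_\lambda\|g\|_X\qquad\text{if }|\mu|\geq\mu_\lambda.
\end{align}
\end{proposition}

\begin{proof}
The map $u(t)\mapsto\overline{u(T-t)}$ replaces $V$ by $\overline{V(T-t)}$ and reverses the sign of $\mu$. So we may assume that $\mu=2\lambda k$ with $k\geq0$. Let $\varphi=\lambda x_n-\mu t$, and let $G=G_{\lambda,k}$ and $S=S_{\lambda,k}$ be the operators of Theorem \ref{th:green}. We study the Born series
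\[ \mathcal R_kg=\sum_{m\geq0}(GV)^mGg. \]

We begin with the weighted norm. By Theorem \ref{th:green}(c) and Lemma \ref{lem:sandwich}, $\|VSV\|_{X^\star\to X}\to0$ as $\lambda\to\infty$, uniformly in $k$. Hence $(SV)^2$ has norm at most $1/2$ on $X^\star$ for all $\lambda\geq\lambda_0$ and all $k$. By induction, $e^\varphi(GV)^mGg=(SV)^mS(e^\varphi g)$. Therefore
\begin{equation}\label{in:born}
\|e^\varphi(GV)^mGg\|_{X^\star}\leq C2^{-m/2}\|e^\varphi g\|_X,
\end{equation}
with $C$ independent of $\lambda$ and $k$.

Now fix $\lambda\geq\lambda_0$, and let $G_\infty$ be the forward Duhamel operator \eqref{def:Gkappa}. The norm of $G:X\to X^\star$ is at most a constant $M_\lambda$ independent of $k$. By Lemma \ref{lem:direct}(a), we can fix $m$ so that $M_\lambda\|V(G_\infty V)^m\|_{X^\star\to X}\leq1/4$. We have
\[ V(GV)^m-V(G_\infty V)^m=\sum_{j=0}^{m-1}(VG_\infty)^j\,V(G-G_\infty)V\,(GV)^{m-1-j}. \]
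By Theorem \ref{th:green}(b) and Lemma \ref{lem:sandwich}, this tends to zero in norm as $k\to\infty$. So there is $k_\lambda>0$ such that $\|(GV)^{m+1}\|\leq1/2$ for $k\geq k_\lambda$. For these $k$ the Born series converges in $X^\star$, and $\|\mathcal R_kg\|_{X^\star}\leq C_\lambda\|g\|_X$. Its sum $\rho$ satisfies $\rho=G(g+V\rho)$, so it solves the equation. It satisfies \eqref{in:weighted} by \eqref{in:born}. We set $\mu_\lambda=2\lambda k_\lambda$.

If $0\leq k<k_\lambda$, we truncate the series and correct the error with $\mathcal R_{k_\lambda}$:
\[ \rho=\sum_{m<M}(GV)^mGg+\mathcal R_{k_\lambda}(VG)^Mg. \]
This function belongs to $X^\star$. It solves the equation, because $P-V$ maps the finite sum to $g-(VG)^Mg$. By \eqref{in:born}, $\|e^\varphi(VG)^Mg\|_X\to0$ as $M\to\infty$. The weights that correspond to $k$ and $k_\lambda$ are comparable on $\Sigma$, so the weighted norm of the correction tends to zero too. Thus \eqref{in:weighted} holds if $M$ is large enough.
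\end{proof}

\subsection{Decomposition of a test function}

\begin{theorem}\label{th:decomposition}\sl
Let $V\in Y_0$. Almost every $t_0\in(0,T)$ has the following property. For each $c\in\R$ and each $f\in C_c^\infty(\R^n)$ supported in $\{x_n\leq c\}$ there is a sequence $(\alpha_j)\in\ell^2(\Z)$ such that, for every $\lambda\geq\lambda_0$, one can find physical solutions $u_j$ satisfying
\begin{equation}\label{in:uj}
\|e^{\lambda(x_n-c)}u_j(t)\|_{L^2}\leq\alpha_je^{j(t-t_0)}\qquad\forall t\in[0,T],\ j\in\Z,
\end{equation}
and $\sum_{-N<j\leq N}u_j(t_0)\to f$ weakly in $L^2(\R^n)$ as $N\to\infty$.
\end{theorem}

\begin{proof}
Regard $f$ as a function on $\Sigma$ that does not depend on $t$, and put
\[ g=(P-V)f=\Delta f-Vf,\qquad\varepsilon_j=\|e^{-|j||t-t_0|}g\|_X. \]
We first check that $(\varepsilon_j)\in\ell^2$ for all $t_0$ outside a null set that depends only on $V$. Write $V=V^\sharp+V^\flat$ with $V^\sharp\in L^1L^\infty$ and $V^\flat\in L^aL^b$. If $\eta\in L^1(0,T)$ and its Hardy--Littlewood maximal function is finite at $t_0$, then
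\[ \int_0^Te^{-|j||t-t_0|}|\eta(t)|\,\dd t=O(|j|^{-1}). \]
Taking $\eta=1+\|V^\sharp(t)\|_\infty$, we see that $\Delta f-V^\sharp f$ contributes $O(|j|^{-1})$ to $\varepsilon_j$.

If $a<\infty$, then $q<2$ and $q\leq a$. We take $\eta=\|V^\flat(t)\|_{L^b}^q$ and use $\|V^\flat(t)f\|_{L^r}\leq\|V^\flat(t)\|_{L^b}\|f\|_{L^{r'}}$. It follows that $V^\flat f$ contributes $O(|j|^{-1/q})$, which is square summable.

If $a=\infty$, then $n\geq3$, $q=2$ and $r=2n/(n+2)<p:=\min(2,n/2)$. Moreover $V^\flat f\in L^\infty L^p$. Split this function at the height $M=|j|^{1/4}$. The low part is $O(M)$ in $L^\infty L^2$, and the high part is $O(M^{1-p/r})$ in $L^\infty L^r$. The contribution to $\varepsilon_j$ is $O(|j|^{-3/4}+|j|^{-1/2-(p/r-1)/4})$, which is again square summable.

Now let $g_j=\one_{\{t>t_0\}}g$ for $j\geq0$, and $g_j=-\one_{\{t<t_0\}}g$ for $j<0$. Proposition \ref{prop:solve} with $\mu=j$ gives $\rho_j\in X^\star$ with $(P-V)\rho_j=g_j$. Since $x_n\leq c$ on the support of $g$,
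\begin{equation}\label{in:rhoj}
\|e^{\lambda(x_n-c)-j(t-t_0)}\rho_j\|_{X^\star}\leq C\varepsilon_j.
\end{equation}
Define $u_j=\rho_{j-1}-\rho_j$ for $j\neq0$, and $u_0=\rho_{-1}-\rho_0+f$. These are physical solutions, because $g_{j-1}=g_j$ for $j\neq0$ and $g_0-g_{-1}=g$. They satisfy \eqref{in:uj} with $\alpha_j=Ce^T(\varepsilon_{j-1}+\varepsilon_j)+\delta_{j0}\|f\|_{L^2}$, which does not depend on $\lambda$. Finally,
\[ \sum_{-N<j\leq N}u_j(t_0)=f+\rho_{-N}(t_0)-\rho_N(t_0). \]
For fixed $\lambda$, the functions $\rho_{\pm N}(t_0)$ are bounded in $L^2$ by \eqref{in:unweighted}, and they tend to zero in $L^2_{\rm loc}$ by \eqref{in:rhoj}. Hence they tend to zero weakly.
\end{proof}

\section{Boundedness properties of the Green operators}\label{sec:green}
For $\kappa\in\R\cup\{\infty\}$ define
\begin{equation}\label{def:Gkappa}
G_\kappa g(t)=-i\int_0^Te^{i(t-s)\Delta}\big[\one_{\{s<t\}}-\one_{(\kappa,\infty)}(D_n)\big]g(s)\,\dd s.
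\end{equation}
This operator propagates the frequencies $\xi_n<\kappa$ forward and the others backward. The difference $G_\kappa g-G_\infty g$ is a free solution, so $PG_\kappa g=g$. We average over $\kappa$ with a Gaussian that has a complex centre:
\[ G_{\lambda,k}=\int_\R\gamma_\lambda(\kappa-k-i\lambda)\,G_\kappa\,\dd\kappa,\qquad\gamma_\lambda(z)=\frac{\lambda}{\sqrt\pi}e^{-\lambda^2z^2}. \]
Integrals of operators such as this one are defined on $C_c^\infty(\Sigma)$ through their Fourier multipliers. They are estimated by Minkowski's inequality and extended to $X$ by density.

\begin{theorem}\label{th:green}\sl
Let $\lambda\geq1$, $k\in\R$ and $\varphi=\lambda(x_n-2kt)$. The following hold with $C$ depending only on $n$, $(a,b)$ and $T$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|G_{\lambda,k}\|_{X\to X^\star}\leq Ce^{\lambda^4}$, and $PG_{\lambda,k}g=g$ for $g\in X$.
\item For fixed $\lambda$ and $R$, $\|\one_R(G_{\lambda,k}-G_\infty)\one_R\|_{L^2(\Sigma)\to L^2(\Sigma)}\to0$ as $k\to+\infty$.
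\item There is an operator $S_{\lambda,k}$ such that $e^\varphi G_{\lambda,k}g=S_{\lambda,k}(e^\varphi g)$ whenever $g$ and $e^\varphi g$ belong to $X$, and
\[ \|S_{\lambda,k}\|_{X\to X^\star}\leq C,\qquad\|S_{\lambda,k}\one_R\|_{L^2(\Sigma)\to L^2(\Sigma)}\leq C(R/\lambda)^{1/2}. \]
\end{enumerate}
\end{theorem}

Part (c) is a variant of the inequalities for the multiplier $S_\nu$ in \cite{CR25}. We give a short derivation from the theorem of Keel and Tao.

\subsection{Proof of Theorem \ref{th:green}}
We use \cite[Theorem 1.2]{KT} in the following form. Suppose that the operators $U(t)$ are uniformly bounded on $L^2(\R^n)$ and that $\|U(t)U(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$. Call $(\tilde q,\tilde r)\in[2,\infty]^2$ admissible if $2/\tilde q+n/\tilde r=n/2$ and $(n,\tilde q,\tilde r)\neq(2,2,\infty)$. Then $f\mapsto U(t)f$ is bounded from $L^2$ to every admissible space $L^{\tilde q}L^{\tilde r}$. The operator $g\mapsto\int_{s<t}U(t)U(s)^*g(s)\,\dd s$ is bounded from the dual-exponent space of any admissible pair to any admissible space.

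This applies to $U(t)=e^{\pm it\Delta}\one_J(D_n)$ uniformly over the intervals $J\subset\R$, since $|\int_Je^{i(y\eta-\sigma\eta^2)}\dd\eta|\lesssim|\sigma|^{-1/2}$ by van der Corput's lemma. Continuity in time follows by density. We obtain
\begin{equation}\label{in:strichartz}
\|e^{it\Delta}f\|_{X^\star}\lesssim\|f\|_{L^2},\qquad\sup_\kappa\|G_\kappa\|_{X\to X^\star}\lesssim1.
\end{equation}
The function $\kappa\mapsto\gamma_\lambda(\kappa-k-i\lambda)$ has integral $1$ and $L^1$ norm $e^{\lambda^4}$. This proves (a).

For (b) we recall the usual smoothing estimate; see \cite{KPV91}. Suppose that $\widehat f$ is supported in $\{\xi_n\geq\kappa\}$ with $\kappa>0$. The substitution $\tau=\xi_n^2$ and Plancherel's identity in $(t,x')$ show that the integral of $|e^{it\Delta}f|^2$ over $(t,x')\in\R\times\R^{n-1}$ equals $\int|\widehat f|^2/(2\xi_n)\,\dd\xi$, for each $x_n$. Hence
\begin{equation}\label{in:smoothing}
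\|\one_Re^{it\Delta}f\|_{L^2(\R\times\R^n)}\leq(R/\kappa)^{1/2}\|f\|_{L^2}.
\end{equation}
Together with its dual, this gives $\|\one_R(G_\kappa-G_\infty)\one_R\|_{L^2\to L^2}\leq R/\kappa$ for $\kappa>0$. The same norm is at most $T$ for all $\kappa$. Now (b) follows by dominated convergence.

We turn to (c). For $g\in C_c^\infty(\Sigma)$ we have $G_{\lambda,k}g(t)=-i\int_0^Tm_{t-s}(D)g(s)\,\dd s$, where
\[ m_\sigma(\xi)=e^{-i\sigma|\xi|^2}\big[\one_{\{\sigma>0\}}-\chi(\xi_n)\big],\qquad\chi(z)=\int_{-\infty}^{z-k-i\lambda}\gamma_\lambda(\zeta)\,\dd\zeta. \]
The function $\chi$ is entire. In the strip $0\leq\operatorname{Im}z\leq\lambda$ it tends to $0$ on the left and to $1$ on the right, at a Gaussian rate. So $m_\sigma$ is holomorphic and bounded for $\xi_n$ in this strip, uniformly in $|\sigma|\leq T$. Shifting the contour in $\xi_n$ gives
\[ e^\varphi G_{\lambda,k}g(t)=-i\int_0^Te^{-2\lambda k(t-s)}m_{t-s}(D+i\lambda e_n)\big[(e^\varphi g)(s)\big]\,\dd s. \]
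For real $\xi_n$ we have $\chi(\xi_n+i\lambda)=\int\gamma_\lambda(\kappa-k)\one_{\{\xi_n>\kappa\}}\,\dd\kappa$. Also, $\sigma(\xi_n-\kappa)\leq0$ wherever $\one_{\{\sigma>0\}}\neq\one_{\{\xi_n>\kappa\}}$. So the right-hand side is $S_{\lambda,k}(e^\varphi g)$, where
\begin{equation}\label{def:S}
S_{\lambda,k}=\int_\R\gamma_\lambda(\kappa-k)\,e^{z_\kappa t}H_\kappa e^{-z_\kappa t}\,\dd\kappa,\qquad z_\kappa=i\lambda^2+2\lambda(\kappa-k).
\end{equation}
Here $H_\kappa$ is defined as in \eqref{def:Gkappa}, with the additional factor $e^{-2\lambda|t-s||D_n-\kappa|}$ under the integral. Since $\int\gamma_\lambda(\kappa)e^{2\lambda T|\kappa|}\dd\kappa\leq2e^{T^2}$, it suffices to prove the two inequalities in (c) for $H_\kappa$.

The formula
\begin{equation}\label{id:poisson}
e^{-|\eta|}=\frac1\pi\int_\R e^{iy\eta}\frac{\dd y}{1+y^2}
\end{equation}
shows that $H_\kappa$ is the average of $\Theta_yG_\kappa\Theta_y^{-1}$ with respect to $\dd y/(\pi(1+y^2))$, where
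\[ \Theta_yu(t,x)=e^{-2i\lambda y\kappa t}u(t,x+2\lambda yte_n). \]
Each $\Theta_y$ is an isometry of $X$ and of $X^\star$. Thus $\|H_\kappa\|_{X\to X^\star}\lesssim1$ by \eqref{in:strichartz}.

Next, take the Fourier transform in $x$ and apply Young's inequality in $t$. If $g=\one_Rg$, we get
\[ \|H_\kappa g\|_{L^2(\Sigma)}^2\leq\int_\R\min\Big(T,\frac1{2\lambda|\xi_n-\kappa|}\Big)^2\|\widehat g(\cdot,\cdot,\xi_n)\|_{L^2_{t,\xi'}}^2\,\dd\xi_n\leq\frac{2T}\lambda\cdot\frac R\pi\|g\|_{L^2(\Sigma)}^2. \]
The last step uses the Cauchy--Schwarz inequality in $x_n$.

Finally, suppose that $g,e^\varphi g\in X$. Then $(1+e^\varphi)g\in X$, so there are $g_\ell\in C_c^\infty(\Sigma)$ with $g_\ell\to g$ and $e^\varphi g_\ell\to e^\varphi g$ in $X$. The identity in (c) passes to the limit. \qed

\subsection{Composition with the potential}
The next lemma transfers a gain on slabs to rough potentials. The splitting it uses plays the same role as the one for the Birman--Schwinger operator in \cite{CR25}.

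\begin{lemma}\label{lem:sandwich}\sl
Let $(A_\ell)$ be a bounded sequence of operators from $X$ to $X^\star$ such that $\|\one_RA_\ell\one_R\|_{L^2(\Sigma)\to L^2(\Sigma)}\to0$ for each $R$. Then $\|VA_\ell V\|_{X^\star\to X}\to0$ for every $V\in Y_0$.
\end{lemma}

\begin{proof}
If $V$ is bounded and $V=\one_RV$, then
\[ \|VA_\ell Vu\|_{L^1L^2}\leq T\|V\|_\infty^2\|\one_RA_\ell\one_R\|_{L^2\to L^2}\|u\|_{L^\infty L^2}. \]
The general case follows by approximation, because $V\mapsto VA_\ell V$ is continuous on $Y$ uniformly in $\ell$.
\end{proof}

We include the standard facts on the direct problem for the class $Y_0$; compare \cite{IK05,CR25}.

\begin{lemma}\label{lem:direct}\sl
Let $V\in Y_0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\|(G_\infty V)^m\|_{X^\star\to X^\star}\to0$ as $m\to\infty$.
\item For $t_0\in[0,T]$, $f\in L^2$ and $g\in X$, there is a unique $u\in X^\star$ with $(P-V)u=g$ and $u(t_0)=f$. It satisfies $\|u\|_{X^\star}\lesssim\|f\|_{L^2}+\|g\|_X$. In particular, $\U_t$ is invertible.
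\item If $u$ and $v$ are physical solutions for $V$ and $\overline V$ respectively, then $\langle u(t),v(t)\rangle$ does not depend on $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta>0$ let $A_\beta=e^{-\beta t}G_\infty e^{\beta t}$. By \eqref{id:poisson}, this is an average of the operators $e^{i\beta yt}G_\infty e^{-i\beta yt}$, so it is bounded from $X$ to $X^\star$ uniformly in $\beta$. Its norm on $L^2(\Sigma)$ is at most $1/\beta$. Lemma \ref{lem:sandwich} gives $\|(A_\beta V)^2\|\leq1/2$ for some $\beta$, and (a) follows.

For $t_0=0$, the problem in (b) is equivalent to $u=e^{it\Delta}f+G_\infty(Vu+g)$, which is uniquely solvable by (a). For general $t_0$, argue in the same way on $(t_0,T)$ and, after reversing time, on $(0,t_0)$.

For (c), suppose that $u,v\in X^\star$ and $Pu,Pv\in X$. Then
\[ i\langle u(t),v(t)\rangle-i\langle u(0),v(0)\rangle=\int_0^t\!\int_{\R^n}\big(Pu\,\overline v-u\,\overline{Pv}\big). \]
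This is clear when the initial values and $Pu,Pv$ are test functions. It extends by density and \eqref{in:strichartz}. In the situation of (c) the integrand vanishes.
\end{proof}

\section{Potentials with the same initial-to-final-state map}\label{sec:identical}
Let $V_1,V_2\in Y_0$ satisfy $\U_T^1=\U_T^2$, and set $W(t)=\U_t^1(\U_t^2)^{-1}$. Let $u$ be a physical solution for $V_2$, and $v$ one for $\overline{V_1}$. The function $W(t)u(t)=\U_t^1u(0)$ is a physical solution for $V_1$, and it agrees with $u$ at $t=0$ and at $t=T$. By Lemma \ref{lem:direct}(c),
\begin{equation}\label{id:pairing}
\langle W(t_0)u(t_0),v(t_0)\rangle=\langle u(0),v(0)\rangle=\langle u(T),v(T)\rangle\qquad\forall t_0\in[0,T].
\end{equation}

\begin{theorem}\label{th:local}\sl
For almost every $t_0\in(0,T)$, the operator $W(t_0)$ commutes with $e^{i\theta x_n}$ for all $\theta\in\R$.
\end{theorem}

\begin{proof}
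Choose $t_0$ so that Theorem \ref{th:decomposition} holds for $V_2$, for $\overline{V_1}$, and for their reflections in $x_n$. Let $c<c'$, and let $f,h\in C_c^\infty(\R^n)$ be supported in $\{x_n\leq c\}$ and $\{x_n\geq c'\}$ respectively.

For large $\lambda$, decompose $f$ into solutions $u_j$ for $V_2$ that satisfy \eqref{in:uj}. Apply the same theorem to $\overline{V_1}$ and $h$ after reflecting $x_n$, and reverse the sign of the index. This gives solutions $v_l$ for $\overline{V_1}$ such that $\sum_{-M\leq l<M}v_l(t_0)\to h$ weakly and
\[ \|e^{-\lambda(x_n-c')}v_l(t)\|_{L^2}\leq\beta_le^{-l(t-t_0)}. \]
The sequence $(\beta_l)\in\ell^2$ does not depend on $\lambda$. By the Cauchy--Schwarz inequality,
\[ |\langle u_j(t),v_l(t)\rangle|\leq e^{-\lambda(c'-c)}\alpha_j\beta_le^{(j-l)(t-t_0)}. \]
Use this with $t=0$ if $j\geq l$, and with $t=T$ if $j<l$. With $\delta=\min(t_0,T-t_0)$, the identity \eqref{id:pairing} yields
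\[ |\langle W(t_0)u_j(t_0),v_l(t_0)\rangle|\leq e^{-\lambda(c'-c)}\alpha_j\beta_le^{-\delta|j-l|}. \]
Sum over $-N<j\leq N$ and $-M\leq l<M$. Let first $N\to\infty$ and then $M\to\infty$. As $W(t_0)$ is bounded on $L^2$, the two weak limits can be taken in this order. Young's inequality gives
\[ |\langle W(t_0)f,h\rangle|\leq C_\delta\,e^{-\lambda(c'-c)}\|\alpha\|_{\ell^2}\|\beta\|_{\ell^2}. \]
Letting $\lambda\to\infty$, we find that $\langle W(t_0)f,h\rangle=0$.

By density, $\one_{\{x_n>c\}}W(t_0)\one_{\{x_n<c\}}=0$ for every $c$. Reflection in $x_n$ gives the same with the half-spaces exchanged. So $W(t_0)$ commutes with all the projections $\one_{\{x_n<c\}}$, and hence with every bounded function of $x_n$.
\end{proof}

\section{Proof of Theorem \ref{th:uniqueness}}\label{sec:proof}
We prove the implication for all $V_1,V_2\in Y_0$. Assume that $\U_T^1=\U_T^2$, and let $t_0$ be as in Theorem \ref{th:local}. Take $f$ and $h$ with Fourier transforms in $C_c^\infty(\R^n)$, and write $f_\theta=e^{i\theta x_n}f$ and $h_\theta=e^{i\theta x_n}h$.

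For every $V\in Y_0$,
\[ \lim_{\theta\to+\infty}\|Ve^{i(t-t_0)\Delta}f_\theta\|_X=0. \]
This follows from \eqref{in:smoothing} if $V$ is bounded and supported in a slab, and by approximation and \eqref{in:strichartz} in general. Let $u_\theta$ be the physical solution for $V_2$ with $u_\theta(t_0)=f_\theta$. Lemma \ref{lem:direct}(b) shows that $u_\theta-e^{i(t-t_0)\Delta}f_\theta\to0$ in $X^\star$. The analogous statement holds for the solution $v_\theta$ for $\overline{V_1}$ with $v_\theta(t_0)=h_\theta$. By Theorem \ref{th:local} and \eqref{id:pairing},
\[ \langle W(t_0)f,h\rangle=\langle W(t_0)f_\theta,h_\theta\rangle=\langle u_\theta(0),v_\theta(0)\rangle=\langle f_\theta,h_\theta\rangle+o(1)=\langle f,h\rangle+o(1). \]
Therefore $W(t_0)=\Id$. So $\U_t^1=\U_t^2$ for almost every $t$, and by continuity for all $t$.

It follows that each function $u(t)=\U_t^1f$ solves both equations, so that $(V_1-V_2)u=0$ almost everywhere. Let $f$ run through a countable dense subset of $L^2$. For almost every $t$, all the functions $\U_t^1f$ vanish almost everywhere on $\{x:V_1(t,x)\neq V_2(t,x)\}$. They are dense in $L^2$ because $\U_t^1$ is invertible. So this set is null, and $V_1=V_2$. \qed

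\section{Failure of uniqueness for bounded potentials}\label{sec:counter}
In this section $n=1$. By translation and parabolic scaling we may use the time interval $(-1,1)$. For bounded potentials, the physical solutions are the distributional solutions in $C([-1,1];L^2)$. They exist and are unique by Duhamel's formula and Gronwall's lemma.

\subsection{The Darboux transformation}
Let $P'=-i\partial_t+\partial_x^2$ and $[u,w]=i(wu_x-uw_x)$. Then
\begin{equation}\label{id:conservation}
wPu-uP'w=i\big(\partial_t(uw)-\partial_x[u,w]\big).
\end{equation}
A \emph{configuration} is a quadruple $(V,u,w,\Omega)$ of smooth functions such that
\begin{equation}\label{def:configuration}
Pu=Vu,\qquad P'w=Vw,\qquad\Omega_x=uw,\qquad\Omega_t=[u,w].
\end{equation}
The last two equations imply $P\Omega=2uw_x$. We shall use three elementary rules.

\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The maps
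\begin{align*}
\mathsf T&:(V,u,w,\Omega)\mapsto(\overline V,\overline u,\overline w,\overline\Omega)(-t,x),\\
\mathsf R&:(V,u,w,\Omega)\mapsto(\overline V,\overline w,\overline u,-\overline\Omega)(t,-x)
\end{align*}
preserve configurations. So does the change to $(V-ic',e^{-c}u,e^cw,\Omega)$, for any smooth $c=c(t)$. We call the latter a change of gauge.
\item Suppose that $w$ does not vanish and $2w_x\Omega_x=wP\Omega$. Then $u=\Omega_x/w$ and $V=P'w/w$ complete a configuration. Indeed, $i\Omega_t=P\Omega-\Omega_{xx}=uw_x-wu_x$, and then \eqref{id:conservation} gives $Pu=Vu$.
\item Where $\Omega_x\neq0$ we have $w_x/w=P\Omega/(2\Omega_x)$. So on a rectangle in which $\Omega_x\neq0$, the function $\Omega$ determines the configuration up to gauge.
\end{enumerate}

The following is the classical binary Darboux transformation \cite{MS}.

\begin{lemma}\label{lem:darboux}\sl
Let $(V,u,w,\Omega)$ be a configuration in which $\Omega$ does not vanish. Put $\tilde u=u/\Omega$ and $\tilde V=V-2(\Omega_x/\Omega)_x$. Then $P\tilde u=\tilde V\tilde u$. If two distributions $z$ and $J$ satisfy $Pz=Vz$, $J_x=zw$ and $J_t=[z,w]$, then $(P-\tilde V)(z-\tilde uJ)=0$.
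\end{lemma}

\begin{proof}
Since $2u_x\Omega_x+uP\Omega=2u\Omega_{xx}$, we have
\[ P\tilde u=V\tilde u-\frac{2u_x\Omega_x+uP\Omega}{\Omega^2}+\frac{2u\Omega_x^2}{\Omega^3}=\tilde V\tilde u. \]
Since $PJ=2zw_x$ and $\tilde uw=\Omega_x/\Omega$,
\[ P(\tilde uJ)=\tilde V\tilde uJ+2z(\tilde uw)_x=\tilde V\tilde uJ+(V-\tilde V)z.\qedhere \]
\end{proof}

The counterexample is obtained from the following configuration. We write $x_\pm=\max(\pm x,0)$.

\begin{proposition}\label{prop:configuration}\sl
For every even integer $m\geq8$ there is a configuration on $(-1,1)\times\R$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $V$ and $\Omega$ are bounded, and $\Omega_x$ is not identically zero;
\item $|u|+|u_x|\lesssim(1+x_+)^{-m}$ and $|w|+|w_x|\lesssim(1+x_-)^{-m}$;
\item as $t\to\pm1$, $u(t,x)\to0$ for $x>0$, and $w(t,x)\to0$ for $x<0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:counter}]
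Take this configuration with $m\geq N$, and a constant $\Lambda>2\sup|\Omega|$. Then $(V,u,w,\Lambda+\Omega)$ is also a configuration. Define
\[ V_1=V,\qquad V_2=V-2\partial_x^2\log(\Lambda+\Omega). \]
By (b), $\Omega_x$ and $\Omega_{xx}$ are $O((1+|x|)^{-m})$, and hence so is $V_1-V_2$. If $V_1=V_2$, then $\log(\Lambda+\Omega)$ would be affine and bounded in $x$, which contradicts (a).

Let $z$ be a physical solution for $V_1$, and put $J(t,x)=\int_{-\infty}^xw(t,y)z(t,y)\,\dd y$. By \eqref{id:conservation}, the distribution
\[ J_t-[z,w]=J_t-i(wz)_x+2iw_xz \]
does not depend on $x$. Test it against a fixed test function translated towards $x=-\infty$. By (b) the result tends to zero, so $J_t=[z,w]$. Lemma \ref{lem:darboux} shows that $\tilde z=z-uJ/(\Lambda+\Omega)$ solves $P\tilde z=V_2\tilde z$.

We have $\tilde z(t)=z(t)-K(t)z(t)$, where $K(t)$ has the kernel
\[ \one_{\{y<x\}}\frac{u(t,x)w(t,y)}{\Lambda+\Omega(t,x)}. \]
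By (b), this kernel is dominated by a multiple of $\one_{\{y<x\}}(1+x_+)^{-m}(1+y_-)^{-m}$, which is in $L^2(\R^2)$. If $y<x$, then $x>0$ or $y<0$, so by (c) the kernel tends to zero pointwise as $t\to\pm1$. Hence $K(t)$ is continuous in the Hilbert--Schmidt norm and tends to zero at both ends.

Thus $\tilde z$ is a physical solution for $V_2$ with $\tilde z(\pm1)=z(\pm1)$. As $z(-1)\in L^2$ is arbitrary, the two initial-to-final-state maps agree.

For $n\geq2$, regard $V_j$ as a function of $(t,x_1)$. Its map is the tensor product of the one-dimensional map with the free evolution in the other variables.
\end{proof}

\subsection{Proof of Proposition \ref{prop:configuration}}
We write explicit configurations for $t$ near $\pm1$ and for large $|x|$. We then glue the functions $\Omega$ and recover the rest by (ii). Prescribing the solution and reading off the potential is a familiar device in counterexamples to unique continuation, such as Meshkov's \cite{Me}. Throughout, $s=1+t$ and $\phi=x^2/(4s)$.

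\subsubsection{A configuration for the initial time}
Define
\[ u_\e(t,x)=s^{-1/2}\int_0^\infty\exp\Big(\frac{i(x+e^{i\pi/4}p)^2}{4s}\Big)p^m\,\dd p,\qquad w_\e(t,x)=\overline{u_\e(t,-x)}. \]
Then $Pu_\e=0$ and $P'w_\e=0$. Both functions are homogeneous of degree $m$ under $(s,x)\mapsto(\kappa^2s,\kappa x)$. For $x>0$, the substitution $p=2s\zeta/x$ gives
\begin{equation}\label{id:ue}
u_\e=s^{m+1/2}e^{i\phi}\alpha,\qquad\alpha=\Big(\frac2x\Big)^{m+1}\int_0^\infty\exp\Big(e^{3\pi i/4}\zeta-\frac{s\zeta^2}{x^2}\Big)\zeta^m\,\dd\zeta.
\end{equation}
The function $\alpha$ is smooth up to $s=0$, where it is a nonzero multiple of $x^{-m-1}$. Since $m$ is even, a shift of contour gives
\[ h:=u_\e(t,x)+u_\e(t,-x)=s^{-1/2}\int_\R e^{-p^2/(4s)}(p-e^{-i\pi/4}x)^m\,\dd p. \]
This is a polynomial in $(s,x)$, equal to a nonzero multiple of $x^m$ at $s=0$. Note that $w_\e=\overline h-\overline{u_\e}$.

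By homogeneity and \eqref{id:ue}, $|u_\e|\lesssim s^{m/2}$ and $|\partial_xu_\e|\lesssim s^{(m-1)/2}$ for $x\geq0$. Consequently $u_\e$, $w_\e$ and their $x$-derivatives are bounded when $s\leq1$ and $x$ stays in a bounded set.

Suppose that $Pu=P'w=0$, and that $u$ and $w$ are homogeneous of degree $m$. Euler's identity and \eqref{id:conservation} show that
\[ B(u,w)=\frac{2s[u,w]+xuw}{2m+1} \]
satisfies $B_x=uw$ and $B_t=[u,w]$. So $(0,u_\e,w_\e,\Omega_\e)$ is a configuration, with $\Omega_\e=B(u_\e,w_\e)$. It is invariant under $\mathsf R$.

The real function $B(u_\e,\overline{u_\e})$ has $x$-derivative $|u_\e|^2$, and it tends to zero as $x\to+\infty$ by \eqref{id:ue}. It is therefore negative everywhere. But it would vanish at any zero of $u_\e$. Hence $u_\e$, $w_\e$ and $\partial_x\Omega_\e$ have no zeros.

\subsubsection{A configuration for large $x$}
The free solution $E=s^{-1/2}e^{i\phi}$ satisfies
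\[ \partial_x^jE=\Big(\frac{ix}{2s}\Big)^jp_j\Big(\frac s{x^2}\Big)E, \]
where $p_j$ is a polynomial of degree at most $j/2$ with $p_j(0)=1$. Put
\[ \Gamma^-=\partial_x^{m-1}E,\qquad\Gamma^+(t,x)=\overline{\Gamma^-(-t,x)},\qquad\Gamma=\Gamma^-+\Gamma^+. \]
Let $\psi^\pm=\Gamma^\pm_x$, $\psi=\Gamma_x$ and $\tau(t,x)=\int_0^x|\psi(t,y)|^2\,\dd y$. Since $\psi$ is even in $x$, $[\psi,\overline\psi]$ vanishes at $x=0$. So $(0,\psi,\overline\psi,\tau)$ is a configuration. For $x>0$ define
\[ V_\ou=-2(\log\tau)_{xx},\qquad u_\ou=\frac\psi\tau,\qquad w_\ou=1-\overline{u_\ou}\,\Gamma,\qquad\Omega_\ou=\frac\Gamma\tau. \]
The potential $V_\ou$ is of the type introduced by von Neumann and Wigner \cite{vNW}.

These four functions form a configuration, invariant under $\mathsf T$. Indeed, $Pu_\ou=V_\ou u_\ou$ by Lemma \ref{lem:darboux}, and $\partial_x\Omega_\ou=u_\ou w_\ou$ is immediate. Using $\Gamma_t=i\psi_x$ and $[u_\ou,\overline{u_\ou}]=\tau_t/\tau^2$, we find
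\[ [u_\ou,w_\ou]=i\partial_xu_\ou+i|u_\ou|^2\psi-\frac{\Gamma\tau_t}{\tau^2}=\partial_t\Omega_\ou. \]
Then \eqref{id:conservation} gives $P'w_\ou=V_\ou w_\ou$ on the dense set $\{u_\ou\neq0\}$, and hence everywhere.

By symmetry it suffices to estimate them for $0<s\leq1$. For large $x$,
\[ |\partial_x^j\Gamma|\lesssim s^{1/2-m-j}x^{m-1+j},\qquad j\in\{0,1,2\}. \]
The product $\psi^-\overline{\psi^+}$ has amplitude $O(s^{-m-1/2}x^{2m})$ and phase $x^2/(2s(2-s))$. One integration by parts shows that its integral over $(x/2,x)$ is $O(s^{1/2-m}x^{2m-1})$. The integral of $|\psi^-|^2$ over that interval is comparable to $s^{-2m-1}x^{2m+1}$. The terms $|\psi^\pm|^2$ do not oscillate, so for large $x$ we obtain
\begin{gather*}
\tau\gtrsim s^{-2m-1}x^{2m+1},\qquad|\tau_x|\lesssim s^{-2m-1}x^{2m},\\
|\tau_{xx}|\lesssim s^{-2m-1}x^{2m-1}+s^{-m-3/2}x^{2m+1}.
\end{gather*}
It follows that
\begin{equation}\label{in:outer}
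\begin{gathered}
|V_\ou|\lesssim x^{-2}+s^{m-1/2},\qquad|u_\ou|\lesssim s^{m+1/2}x^{-m-1},\qquad|\partial_xu_\ou|\lesssim x^{-m},\\
|w_\ou-1|\lesssim x^{-2},\qquad|\partial_xw_\ou|\lesssim x^{-1},\qquad|\Omega_\ou|\lesssim x^{-m-2}.
\end{gathered}
\end{equation}

For large $x$, $|\psi^-|=(x/2)^ms^{-m-1/2}|p_m(s/x^2)|$ is strictly decreasing in $s\in(0,2)$. Thus $|\psi^-|\neq|\psi^+|$, and so $\psi\neq0$, when $t\neq0$. The analytic function $\psi(0,\cdot)=2\operatorname{Re}\psi^-(0,\cdot)$ has only isolated zeros. We can therefore fix $R$ so large that \eqref{in:outer} holds and $w_\ou\neq0$ for $x\geq R$, and so that
\begin{equation}\label{in:side}
\partial_x\Omega_\ou(t,R+1)\neq0\qquad\forall t\in(-1,1).
\end{equation}

\subsubsection{Gluing near the initial time}
Consider the region $R\leq x\leq R+1$ with $s$ small. Call a smooth function there \emph{regular} if it is $C^3$ up to $s=0$. If $\eta$ is smooth up to $s=0$, the derivatives of $s^{m-1/2}e^{-i\phi}\eta$ of order at most $3$ are $O(s^{m-13/2})$. So this function is regular and vanishes at $s=0$.

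We claim that
\[ \Omega_\e=s^{m+3/2}e^{i\phi}A_\e,\qquad\Omega_\ou=s^{m+3/2}e^{i\phi}A_\ou, \]
where $A_\e$ and $A_\ou$ are regular and do not vanish at $s=0$.

For the first identity, write $\Omega_\e=B(u_\e,\overline h)-B(u_\e,\overline{u_\e})$. By \eqref{id:ue},
\[ B(u_\e,\overline h)=\frac2{2m+1}s^{m+3/2}e^{i\phi}[\alpha,\overline h], \]
and $[\alpha,\overline h]$ is a nonzero multiple of $x^{-2}$ at $s=0$. The term $B(u_\e,\overline{u_\e})$ is $s^{2m+1}$ times a function smooth up to $s=0$.

For the second identity, observe that $\Gamma^+$ is smooth up to $s=0$. Hence $s^{m-1/2}e^{-i\phi}\Gamma$ and $s^{m+1/2}e^{-i\phi}\psi$ are $C^3$ up to $s=0$ on the whole interval $0\leq x\leq R+1$. Their values at $s=0$ are $(ix/2)^{m-1}$ and $(ix/2)^m$. So $s^{2m+1}\tau$ is regular and positive at $s=0$, and the claim follows. These facts also show that $w_\ou$ is regular and equals $1$ at $s=0$.

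Let $\chi=\chi(x)$ be smooth, equal to $0$ for $x\leq R+1/3$ and to $1$ for $x\geq R+2/3$. For small $s$ define
\[ \Omega=s^{m+3/2}e^{i\phi}A,\qquad A=\exp\big((1-\chi)\log A_\e+\chi\log A_\ou\big). \]
The function $A$ is regular and does not vanish at $s=0$. A direct computation gives
\begin{equation}\label{id:glued}
\begin{aligned}
\Omega_x&=s^{m+1/2}e^{i\phi}\big(ixA/2+sA_x\big),\\
P\Omega&=s^{m+1/2}e^{i\phi}\big(i(m+2)A+ixA_x+s(iA_s+A_{xx})\big).
\end{aligned}
\end{equation}
So there is $\delta\in(0,1/4)$ such that, for $0<s<2\delta$, we have $\Omega_x\neq0$ and $P\Omega/(2\Omega_x)$ is $C^1$ up to $s=0$.

\subsubsection{The global configuration}
Set $\Omega=\Omega_\e$ for $s<2\delta$ and $|x|\leq R$. Set $\Omega=\Omega_\ou$ for $x>R+2/3$ and all $t$. Use the glued function in between, for $s<2\delta$. Extend these definitions by the symmetries $\mathsf R$ and $\mathsf T$, which is consistent with the invariances noted above.

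Then $\Omega$ is smooth outside the rectangle $Q=[-1+\delta,1-\delta]\times[-R-1,R+1]$ and near $\partial Q$. On $\partial Q$ we have $\Omega_x\neq0$, by \eqref{in:side} and the previous steps. Lemma \ref{lem:filling} provides a smooth extension of $\Omega$ to $Q$ such that $P\Omega=0$ near every zero of $\Omega_x$ in $Q$. Therefore $\vartheta=P\Omega/(2\Omega_x)$, taken to be $0$ near those zeros, is smooth on $(-1,1)\times[-R-1,R+1]$.

Choose a smooth function $\sigma$ on $(-1,1)$ with $e^{\sigma(t)}=w_\e(t,0)$ for $t\leq-1+\delta$, and $e^{\sigma(t)}=\overline{w_\e(-t,0)}$ for $t\geq1-\delta$. By (ii), the function
\[ w(t,x)=\exp\Big(\sigma(t)+\int_0^x\vartheta(t,y)\,\dd y\Big) \]
determines a configuration $(V,u,w,\Omega)$ for $|x|\leq R+1$. By (iii), it coincides with $(0,u_\e,w_\e,\Omega_\e)$ for $s<\delta$ and $|x|\leq R$. For the same reason, it is invariant under $\mathsf R$ and $\mathsf T$ in the region $|t|>1-\delta$.

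For $s<\delta$ and $R\leq x\leq R+1$ we have $w=w_\e(t,R)\exp\int_R^x\vartheta$. The factor $w_\e(t,R)$ is $C^1$ up to $s=0$, with a nonzero limit. Thus $w$ and $w_x=\vartheta w$ are $C^1$ up to $s=0$, and $w$ is bounded away from zero. Hence $V=P'w/w$ is bounded there. By \eqref{id:glued}, $u=\Omega_x/w$ and $u_x$ are $O(s^{m-1/2})$.

Using the symmetries and the compactness of $Q$, we conclude that $V$, $u$, $w$, $u_x$, $w_x$ and $\Omega$ are bounded for $|x|\leq R+1$, and that (c) holds there.

Near the line $x=R+1$, rule (iii) and \eqref{in:side} give
\[ (V,u,w)=(V_\ou-ic',e^{-c}u_\ou,e^cw_\ou),\qquad e^{c(t)}=\frac{w(t,R+1)}{w_\ou(t,R+1)}. \]
The function $c$ is smooth on $(-1,1)$ and, by the preceding discussion, $C^1$ on $[-1,1]$. We use this formula to extend the configuration to $x>R+1$. We extend it to $x<-R-1$ in the same way, with the image of $(V_\ou,u_\ou,w_\ou,\Omega_\ou)$ under $\mathsf R$. Properties (a), (b) and (c) in these two regions follow from \eqref{in:outer}. \qed

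\appendix
\section{An extension lemma}

\begin{lemma}\label{lem:filling}\sl
Let $Q\subset\R^2$ be a compact rectangle. Let $\Omega$ be a smooth complex function near $\partial Q$, with $\Omega_x\neq0$ on $\partial Q$. There is a smooth function $\tilde\Omega$ on $Q$, equal to $\Omega$ near $\partial Q$, such that $\tilde\Omega_x$ has finitely many zeros and $P\tilde\Omega=0$ near each of them.
\end{lemma}

\begin{proof}
Extend $\Omega$ smoothly to $Q$ in any way. The zero set of $\Omega_x$ is a compact subset of the interior. Take a smooth $\eta$, compactly supported in the interior, that equals $1$ near this set. By Sard's theorem, $\Omega_x:Q\to\C$ has regular values $\zeta$ arbitrarily close to $0$. Replace $\Omega$ by $\Omega-\zeta x\eta$ for a small such $\zeta$. All zeros of $\Omega_x$ are now nondegenerate, so there are finitely many.

Translate one of them to the origin. Then
\[ \Omega_x=\beta_1t+\beta_2x+O(t^2+x^2),\qquad|\beta_1t+\beta_2x|\gtrsim|t|+|x|. \]
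The polynomial
\[ H=\Omega(0,0)+\beta_1\Big(tx-\frac{ix^3}6\Big)+\beta_2\Big(\frac{x^2}2+it\Big) \]
satisfies $PH=0$. The difference $F=\Omega-H$ satisfies $F_x=O(t^2+x^2)$ and $F(t,0)=O(|t|)$. Let $\eta_0\in C_c^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$, and put
\[ \tilde\Omega=\Omega-\eta_0(t/\varepsilon^3)\,\eta_0(x/\varepsilon)\,F. \]
In the box $|t|\leq\varepsilon^3$, $|x|\leq\varepsilon$ we have $F=O(\varepsilon^3)$, and therefore
\[ \tilde\Omega_x=\beta_1t+\beta_2x+O(t^2+x^2)+O(\varepsilon^2)\one_{\{|x|\geq\varepsilon/2\}}. \]
For small $\varepsilon$, the origin is the only zero of $\tilde\Omega_x$ in this box, and $\tilde\Omega=H$ near it. Outside the box nothing has changed. We repeat the modification at each zero.
\end{proof}

\end{document}
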